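\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Computing Circle Packings of Planar Graphs in Nearly Optimal Time}
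\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong, Lee and Quanrud showed how to approximate the primal-dual circle packing of a triangulation in $\Ot(n\log(R/\eps))$ arithmetic operations on $O(\log(nR/\eps))$-bit numbers. Here $R$ is the ratio of the largest radius to the smallest, and it can be exponential in $n$. We give an algorithm for all 3-connected planar graphs that uses $\Ot(n\log(1/\eps))$ bit operations in expectation, whatever the value of $R$. It finds every radius, and a data structure that returns the vector between any two centres, to relative error $\eps$. Up to polylogarithmic factors, this is the time needed to write the radii down. The same bound follows for circle packings of arbitrary planar graphs. The analysis rests on a spanning tree along which radii change by a factor of at most $2n$. Its existence was conjectured by Dong, Lee and Quanrud, and we prove it under a normalization, without which the conjecture is false.
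\end{abstract}

\section{Introduction}

A \emph{circle packing} of a graph assigns a disc in the plane to each vertex, so that the discs have disjoint interiors and two of them touch precisely when their vertices are adjacent.

\begin{theorem}[Koebe, Andreev, Thurston~\cite{Koebe,Andreev,Thurston}]
Every planar graph has a circle packing.
\end{theorem}

For a 3-connected graph, the faces can be packed together with the vertices, and the picture becomes rigid. It is most easily described in the extended plane, where a disc may also be a half-plane or the exterior of a circle.

\begin{defn}
Let $G$ be a 3-connected plane graph with vertex set $V$ and face set $F$. Vertices and faces are the two \emph{types}. A \emph{primal-dual representation} of $G$ consists of closed discs $D_w$, $w\in V\cup F$, with boundary circles $C_w$, such that:
\begin{enumerate}
\item Discs of the same type have disjoint interiors, and they touch precisely when they are adjacent in $G$ or in its dual $G^*$.
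\item If the edge $uv$ separates the faces $f$ and $g$, then $C_u,C_v,C_f,C_g$ pass through one point, at which the first two are orthogonal to the last two. This is the \emph{contact point} of the edge.
\end{enumerate}
We write $r_w$ and $c_w$ for the radius and centre of $C_w$. The representation is \emph{Euclidean} if $\infty$ is interior to the disc of one face $f_\infty$ and belongs to no other disc.
\end{defn}

\begin{theorem}[\cite{BS93,Mohar}]\label{thm:exist}
Every 3-connected plane graph has a primal-dual representation. It is unique up to M\"obius transformations and reflection.
\end{theorem}

To single out one representation, fix a face $f_\infty$ and an edge $e_\infty$ on it. The \emph{regular representation} is the Euclidean one, oriented like the embedding of $G$, in which $C_{f_\infty}$ is the unit circle, the contact point of $e_\infty$ is $1$, and the two adjacent edges of $f_\infty$ have contact points $e^{\pm2\pi i/3}$. Its largest radius is $\sqrt3$ (Section~\ref{sec:extended}). For a triangulation, it is the representation computed in~\cite{DLQ}.

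\subsection{Related Works and Applications}

Circle packings yield planar separators~\cite{MTTV} and approximate conformal maps~\cite{RS}. The papers~\cite{DLQ,FR} survey these and other uses. The radii can be algebraic numbers of high degree~\cite{BDEG}, so algorithms aim at approximations. Mohar~\cite{Mohar} gave a polynomial-time algorithm. Practical iterative methods, which come without a nearly linear bound, include~\cite{CS,OSC,BZ}.

The best previous bound that we know is due to Dong, Lee and Quanrud~\cite{DLQ}. Put $n=|V|+|F|$ and $R=r_{\max}/r_{\min}$. For a triangulation, they find the radii to relative error $\eps$, and the centres to absolute error $\eps/R$, with $\Ot(n\log(R/\eps))$ operations on numbers of $O(\log(nR/\eps))$ bits. This amounts to $\Ot(n\log^2(R/\eps))$ bit operations. Since $\log R$ can be linear in $n$, their worst case is quadratic in arithmetic operations and cubic in bit operations, even if only the radii are wanted. The restriction to triangulations comes from a theorem on \emph{good spanning trees}, which they conjectured for all 3-connected planar graphs.

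The logarithms of the radii minimize a convex function~\cite{CdV}, and the angles minimize a dual one~\cite{Bragger,Rivin}. Bobenko and Springborn~\cite{BoS} relate the two and treat the feasible angle systems as network flows. Chen et al.~\cite{CKL} minimize a broad class of separable convex flow objectives in $m^{1+o(1)}$ time, to additive error $\exp(-\log^{O(1)}m)$. We do not know of an application of their result to circle packing, and it would not give polylogarithmic overhead or cover all $\eps$. We use instead the planar minimum-cost flow algorithm of Dong et al.~\cite{DGG}.

\subsection{Our Contribution}

The structural part of the paper proves the good spanning tree theorem for all 3-connected planar graphs. A cut on which every edge joins circles of very different radii gives a closed curve of circular arcs with total curvature less than one radian. Sliding a disc along this curve forces two of the circles to overlap, which contradicts 3-connectivity.

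The algorithm has three stages.
\begin{enumerate}
\item We compute angles, which lie in a bounded range regardless of $R$. A piecewise linear model with $O(\log n)$ pieces per edge halves the optimality gap, so $O(\log n)$ planar minimum-cost flows give inverse polynomial accuracy. The good tree converts these angles into radii. Piecewise linearization is a classical device~\cite{HS}; the choice of breakpoints is what keeps the instances small here.
\item Newton's method raises the accuracy. We solve its linear systems by a divide-and-conquer form of iterative refinement, so that the bit cost is nearly linear in the number of digits. This adapts an idea from $p$-adic lifting~\cite{Dixon,BL}.
\item The contact points and their chords form a Delaunay subdivision. Adding vectors along its minimum spanning tree therefore causes no serious cancellation, and positions can be stored without $\log R$ extra bits.
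\end{enumerate}

\subsection{Our Result}

A \emph{marked point} is a contact point or a centre $c_w$ with $w\ne f_\infty$. The notation $\Ot$ hides a factor $\poly(\log n,\log\log(1/\eps))$.

\begin{theorem}\label{thm:main}
Let $G$ be a 3-connected plane graph with $|V|+|F|=n$, and fix $f_\infty$, $e_\infty$ and $0<\eps<1/2$. A randomized algorithm, using
\[
\Ot\left(n\log\frac1\eps\right)
\]
bit operations in expectation, computes the following for the regular representation:
\begin{enumerate}
\item every radius, as a floating-point number, with relative error at most $\eps$;
\item every marked point, with absolute error at most $\eps$;
\item a data structure that, given two marked points $a$ and $b$, returns $a-b$ with error at most $\eps|a-b|$, using $\Ot(\log(1/\eps))$ bit operations.
\end{enumerate}
\end{theorem}

\begin{rem}
Parts 1 and 2 consist of $\Theta(n\log(1/\eps))$ digits, so the time matches the length of the output up to the hidden factor. Part 3 gives an accurate picture around any circle, however small. The algorithm calls a minimum-cost flow routine and a Laplacian solver, both only on $O(\log n)$-bit data. Section~\ref{sec:precision} says how these calls are charged.
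\end{rem}

For explicit coordinates with error $\eps/R$, estimate $R$ from part 1 and run the algorithm again with $\eps/R$ in place of $\eps$. This gives the guarantee of~\cite{DLQ} for every 3-connected planar graph in $\Ot(n\log(R/\eps))$ bit operations, which is again the length of the output.

\begin{theorem}\label{thm:primal}
Every planar graph with $n$ vertices has a circle packing, with largest radius $\sqrt3$, for which the three outputs of Theorem~\ref{thm:main} (for its radii and centres) can be computed in $\Ot(n\log(1/\eps))$ expected bit operations.
\end{theorem}

The \emph{angle graph} $\hat H$ is the bipartite graph on $V\cup F$ that joins each vertex to its incident faces.

\begin{theorem}\label{thm:tree}
In every Euclidean representation of a 3-connected plane graph, $\hat H$ has a spanning tree whose edges $uw$ all satisfy
\[
\max\left\{\frac{r_u}{r_w},\frac{r_w}{r_u}\right\}\le n\cdot\max\left\{2,\frac{r_{\max}}{r_{f_\infty}}\right\}.
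\]
\end{theorem}

The conjecture at the end of~\cite[Section 2]{DLQ} asks for the bound $2n$. Theorem~\ref{thm:tree} gives it whenever $r_{\max}\le2r_{f_\infty}$, and in particular for regular representations. Some such condition is needed, and the constant $2$ cannot be replaced by one below $1/3$ (Remark~\ref{rem:sharp}).

\section{Solution Characterization}

\subsection{Angle Graph}

From now on, ``neighbour'' and $\deg$ refer to $\hat H$ unless we say otherwise. Note that $n\ge8$. The faces of $\hat H$ are quadrilaterals, one for each edge of $G$. Its dual $M$, the \emph{medial graph}, therefore has the $n-2$ contact points as vertices. We identify each edge of $M$ with the dual edge of $\hat H$. We use three standard facts.

\begin{enumerate}[(A1)]
\item If $uw\in E(\hat H)$, then $C_u$ and $C_w$ cross orthogonally at the two ends of the corresponding edge of $M$. The arcs $C_u\cap D_w$, over the neighbours $w$ of $u$, subdivide $C_u$ in the cyclic order of the embedding. Discs that are not neighbours have disjoint interiors, and no contact point is interior to a disc.
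\item If two vertices of $\hat H$ have two common neighbours, then these four are the circles through one contact point.
\item If $ab\in E(\hat H)$, then $\deg a+\deg b\le n/2+2$. In particular, every degree is at most $n/2-1$.
\end{enumerate}

For (A1), the arcs have disjoint interiors and form a closed chain, so they cover $C_u$. Any other disc of their type thus lies outside or inside $D_u$, and in the latter case its neighbours would overlap $D_u$. Fact (A2) says that two faces of a 3-connected plane graph that share two vertices share the edge between them. For (A3), let $a$ be a vertex and $b$ a face. Exactly two of the vertices adjacent to $a$ in $G$ lie on $b$, so $|V|\ge\deg a+\deg b-2$. By duality, the same bound holds for $|F|$.

If $D_u$ is bounded, let $2\theta_{uw}$ be the angle that the arc $C_u\cap D_w$ subtends at $c_u$. Give lines the radius $\infty$. Then
\begin{equation}\label{eq:angles}
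\sum_{w:\,uw\in E(\hat H)}\theta_{uw}=\pi,\qquad
\theta_{uw}=\begin{cases}\pi-\arctan(r_w/r_u)&\text{if $D_w$ is the exterior of a circle,}\\ \arctan(r_w/r_u)&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Representations on the Extended Plane}\label{sec:extended}

Let the edge $uv$ separate the faces $f$ and $g$. Sending its contact point to $\infty$ gives a \emph{rectangular representation}. After a similarity, and a suitable naming of $u$ and $v$,
\begin{equation}\label{eq:rect}
D_u=\{\im z\le0\},\quad D_v=\{\im z\ge1\},\quad D_f=\{\re z\le0\},\quad D_g=\{\re z\ge\ell\}.
\end{equation}
The other contact points lie in the rectangle $[0,\ell]\times[0,1]$. The other discs are bounded, and by (A2) each has at most one of the four lines as a neighbour. Thus the bounded neighbours of $u$ avoid the interior of $D_v$ and have radius at most $1$. They cover the bottom side, so
\begin{equation}\label{eq:ell}
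\ell\le2(\deg u-2)\le n-6.
\end{equation}
Every bounded disc lies between two opposite sides, so its radius is at most $n$. The bounded neighbours of $f$ have radius at most $1/2$, so every bounded disc lies in $\{\re z\ge-1/2\}$.

Now take $uv=e_\infty$ and $f=f_\infty$, and apply
\[
\mu(z)=1-\frac{\sqrt3}{z-\omega},\qquad\omega=\frac{-\sqrt3+i}{2}.
\]
This maps the imaginary axis to the unit circle, and $\infty,0,i$ to the cube roots of unity. The pole $\omega$ lies only in $D_f$. The image is therefore the regular representation. The lines $C_u,C_v,C_f,C_g$ become circles of radii $\sqrt3,\sqrt3,1,\sqrt3/(2\ell+\sqrt3)$. A bounded disc with centre $c$ and radius $r$ gets the radius
\begin{equation}\label{eq:mobius}
\frac{\sqrt3\,r}{|c-\omega|^2-r^2},\qquad\text{where }|c-\omega|-r\ge\frac{\sqrt3-1}{2}>\frac13.
\end{equation}
Each neighbour of $f_\infty$ meets the unit circle in an arc of angle at most $2\pi/3$, and the remaining discs lie in the unit disc. Hence $r_{\max}=\sqrt3$.

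\subsection{Existence of a Good Spanning Tree}

Fix a representation that is either Euclidean or rectangular. Put $K=\max\{2,r_{\max}/r_{f_\infty}\}$ in the first case and $K=2$ in the second, and let $\lambda=Kn\ge16$. Since $\arctan(1/K)\ge1/(2K)$, equation~\eqref{eq:angles} gives
\begin{equation}\label{eq:thetamax}
\theta_{uw}\le\pi-\frac1{2K}\ \text{ always},\qquad\theta_{uw}\le\frac\pi2\ \text{ unless $D_w$ is the exterior of a circle}.
\end{equation}

\begin{defn}
An edge $uw$ of $\hat H$ is \emph{bad} if $r_w<\infty$ and $r_u>\lambda r_w$. We then call $u$ its \emph{large end} and a \emph{large neighbour} of $w$, and we call $w$ its \emph{small end}. An edge between circles of finite radius is \emph{good} if it is not bad in either direction. The \emph{size} $\rho_w$ is $r_w$ if $D_w$ is bounded, and $\infty$ otherwise.
\end{defn}

A small end is always a bounded disc, by the choice of $K$. If $\rho_w\ge r$ and $\nu$ is the inner unit normal of $D_w$ at a point $\zeta\in C_w$, then $D_w$ contains the disc of radius $r$ centred at $\zeta+r\nu$.

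The first lemma was proved in~\cite{DLQ} for the faces of a triangulation. It is a relative of the ring lemmas in~\cite{RS,HN}.

\begin{lemma}\label{lem:ring}
No circle has two large neighbours.
\end{lemma}

\begin{proof}
Suppose that $f$, of either type, has large neighbours $u$ and $v$.

Assume first that $C_u$ and $C_v$ do not touch. Regard $D_f$ as a hyperbolic plane. The geodesic $C_u\cap D_f$ is at distance $\arsinh(r_f/r_u)<1/\lambda$ from $c_f$, and likewise for $v$. So the two geodesics are at a distance $\delta<2/\lambda\le1/n$ from each other. A M\"obius transformation makes $D_u=\{|z|\le1\}$ and $D_v=\{|z|\ge e^\delta\}$, with $C_f$ a line through $0$. By (A2), no other neighbour of $u$ is a neighbour of $v$. Each of them is thus orthogonal to the unit circle and contained in $\{|z|\le e^\delta\}$. It has radius at most $\sinh\delta$, and it covers an arc of $C_u$ of angle at most $2\arctan\sinh\delta\le2\delta$. Fewer than $n/2$ such arcs cover a half-circle. Hence $\pi\le n\delta<1$, a contradiction.

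Assume next that $C_u$ and $C_v$ touch. By (A2), $C_f$ passes through their contact point. Let $g$ be the fourth circle there, and pass to the coordinates~\eqref{eq:rect}. The original point $\infty$ becomes a finite point $\xi\notin D_f$, and the original radii of $C_u,C_v,C_f,C_g$ are inversely proportional to the distances from $\xi$ to the four lines. One of $C_u,C_v$ is at distance at least $1/2$ from $\xi$. Therefore $\re\xi>\lambda/2\ge n$, and by~\eqref{eq:ell}, $\xi$ is interior to $D_g$. So the original representation is Euclidean, $g=f_\infty$, and $0<\im\xi<1$. Now one of $C_u,C_v$ is at distance at most $1/2$ from $\xi$, which gives
\[
r_{\max}/r_{f_\infty}\ge2(\re\xi-\ell)>(K-2)n+12>K.
\]
This contradicts the definition of $K$.
\end{proof}

\begin{proposition}\label{prop:cycle}
Let $\Gamma$ be a cycle of $M$ that avoids $\infty$ and has only bad edges. Then the representation is rectangular, and $\Gamma$ is the boundary of the rectangle.
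\end{proposition}

\begin{proof}
Let $k\le n-2$ be the length of $\Gamma$. Draw an edge with large end $u$ and small end $w$ as the arc $C_u\cap D_w$. Its \emph{turning}, the angle through which its tangent rotates, is $2\arctan(r_w/r_u)<2/\lambda\le1/n$. The total turning $T$ of the arcs thus satisfies
\begin{equation}\label{eq:T}
T<k/n<1.
\end{equation}

\emph{Runs.} A \emph{run} is a maximal sequence of consecutive edges of $\Gamma$ with the same large end, which we call its \emph{carrier}. A run is an arc of its carrier, and by~\eqref{eq:T} there are at least two runs. Consecutive carriers have different types. Indeed, if $u$ and $v$ were consecutive carriers of the same type with $r_u\ge r_v$, then the small end of the edge of $v$ at the junction would have both as large neighbours.

Suppose that a run $X$ with carrier $x$ meets a run with carrier $y$ at $p$. Then $C_x\cap D_y$ is one of the two arcs of $C_x$ at $p$. If it belongs to $X$, then $x$ is a large neighbour of $y$. Otherwise we say that $y$ \emph{flanks} $X$ at $p$. In that case the direction in which $X$ arrives at $p$ is the inner normal of $D_y$. In particular, $y$ flanks $X$ whenever $\rho_y\ge\rho_x$.

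A run with a bounded carrier $x$ is not flanked at both ends by the same circle $y$. If it were, its turning would be $2(\pi-\theta_{xy})\ge1/K$ by~\eqref{eq:thetamax}, whereas it is less than $2\deg x/\lambda<1/K$.

\emph{Sliding.} Start with a unit vector $\nu$ normal to a carrier, and carry it along $\Gamma$. It rotates with the tangent on each arc and is continuous at the vertices. At every vertex of $\Gamma$, it is then normal to the two circles of one fixed type. Let $\zeta$ be the moving point. On a subpath with turning $\tau$ whose carriers have size at most $r<\infty$, the point $\zeta+r\nu$ moves by at most $2r\tau<2r$. If $\nu$ is tangent to the subpath, the velocities of $\zeta$ and $r\nu$ are perpendicular, and the bound improves to $\sqrt2\,r\tau$. The first bound has the following consequence.
\begin{itemize}
\item[(S)] Suppose that two discs of the same type and of size at least $r$ have inner normal $\nu$ at the two ends of such a subpath. Then they are the same disc.
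\end{itemize}
Indeed, they contain discs of radius $r$ whose centres are less than $2r$ apart.

After one circuit of $\Gamma$, the vector $\nu$ has rotated by a multiple of $\pi$. By~\eqref{eq:T}, that multiple is zero. Hence:
\begin{itemize}
\item[(B)] The clockwise and the counterclockwise rotations of $\nu$ each total $T/2$. In particular, any two values of $\nu$ make an angle less than $1/2$.
\end{itemize}

\emph{Choosing two runs.} If all carriers are lines, then $\Gamma$ is the boundary of the rectangle. Otherwise some carrier is bounded, since consecutive carriers differ. We derive a contradiction from this.

Order the runs by the sizes of their carriers, breaking ties arbitrarily. Call a run a \emph{valley} if it is lower than both adjacent runs. The lowest run is a valley with a bounded carrier. If both adjacent carriers had infinite size, they would flank it. They would then be distinct, hence two lines, contrary to Lemma~\ref{lem:ring}. So the lowest run $A$ that is not a valley has a bounded carrier $a$.

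Some run $B$ adjacent to $A$ is lower than $A$, and is therefore a valley. Orient $\Gamma$ so that $B$ follows $A$. Let $b$ be the carrier of $B$, let $a'$ be the carrier after $B$, and let $g$ be the carrier before $A$. The run after $B$ is not a valley, so
\[
\rho_b\le\rho_a\le\rho_{a'}.
\]
Thus $a$ and $a'$ flank $B$, and $a\ne a'$. We also have $r_a\le r_{a'}$; if $a'=f_\infty$, this is because $C_{f_\infty}$ encloses all other face circles. By Lemma~\ref{lem:ring}, $a$ is not a large neighbour of $b$, so $b$ flanks $A$. The circle $g$ flanks $A$ as well: either $\rho_g\ge\rho_a$, or the run of $g$ is a valley and the same argument applies. Hence $g\ne b$.

Let $A$ and $B$ have $k_a$ and $k_b$ edges, and turnings $\alpha$ and $\beta$. Put $s=\alpha+\beta$. Each of the two runs has two distinct flanking circles, so (A3) gives $k_a+k_b\le n/2-2$. Therefore
\begin{equation}\label{eq:s1}
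s<\frac{n-4}{\lambda}=\frac1K\left(1-\frac4n\right).
\end{equation}
We need a second bound on $s$, which comes from counting circles that are not small ends.

\begin{claim}\label{cl:count}
Let $X$ be a run with $k_x$ edges and bounded carrier $x$. At least $k_x-2$ circles of the type of $x$ are not small ends of edges of $\Gamma$.
\end{claim}

\begin{proof}
At each of the $k_x-1$ interior vertices of $X$, another circle touches $C_x$, and these circles are distinct. By (S), applied with $\nu$ the outer normal of $D_x$, at most one of them has size at least $r_x$. Let $v$ be any of the others, touching $C_x$ at $p$.

Suppose that $wv$ is an edge of $\Gamma$ with small end $v$. Let $q$ and $q'$ be its endpoints. Both edges of $\Gamma$ at $p$ have large end $x$, so $p\notin\{q,q'\}$. Apply a similarity that makes $C_v$ the unit circle. Choose $\nu$ to be the outer normal of $D_v$ at $p$. Then $\nu$ is normal to $C_v$ at $q$ and $q'$ too. These two points subtend an angle $2\arctan r_w>\pi-1/8$, so by (B), $\nu$ is the outer normal at one of them, say $q$. After a rotation and a reflection, $q=1$ and the inner normal of $D_w$ at $q$ is $-i$. By (B) again, $p=e^{i\phi}$ with $|\phi|<1/2$.

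Now $D_w$ contains the disc of radius $16$ centred at $1-16i$, and $D_x$ contains the disc of radius $1$ centred at $2e^{i\phi}$. The squared distance between these centres is
\[
(2\cos\phi-1)^2+(16+2\sin\phi)^2<1+16.96^2<17^2.
\]
So $D_w$ and $D_x$ overlap, and $w$ is a common neighbour of $x$ and $v$. By (A2), $C_w$ passes through $p$. This gives $p\in\{q,q'\}$, a contradiction.
\end{proof}

\begin{claim}\label{cl:s}
$s<2/5$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:ring}, the $k$ edges of $\Gamma$ have distinct small ends. Since $a$ and $b$ have different types, Claim~\ref{cl:count} gives $k+k_a+k_b\le n+4$.

The runs $A$ and $B$ turn in the same direction. To see this, suppose that $D_a$ lies to the left of $A$. As $a$ flanks $B$, the curve leaves the junction along the outer normal of $D_a$, which is a right turn. As $b$ flanks $A$, the old direction points into $D_b$. So $D_b$ lies to the left of $B$.

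By (B) and~\eqref{eq:T}, we get $2s\le T<k/n$. Also $s<(k_a+k_b)/n$, so $3s<1+4/n$. By~\eqref{eq:s1}, $2s<1-4/n$. Adding the last two inequalities gives $5s<2$.
\end{proof}

\begin{claim}\label{cl:adj}
The circles $g$ and $a'$ are neighbours.
\end{claim}

\begin{proof}
Put $r=r_a$. Suppose first that the run $Z$ of $g$ is lower than $A$. Then $Z$ is a valley, and the carrier $a''$ before it has size at least $r$ and flanks it. Let $\nu$ be the outer normal of $D_a$ along $A$. On $B$ it is the forward tangent, so at the end of $B$ it is the inner normal of $D_{a'}$. Symmetrically, at the start of $Z$ it is the inner normal of $D_{a''}$. Applying (S) to the subpath $Z,A,B$ gives $a''=a'$, so $a'$ is a neighbour of $g$.

Suppose instead that $\rho_g\ge r$. Let $t_A$ and $t_B$ be the forward unit tangents of $A$ and $B$. At the start of $A$, the disc of radius $r$ centred at $\zeta-rt_A$ lies in $D_g$. At the end of $B$, the disc of radius $r$ centred at $\zeta+rt_B$ lies in $D_{a'}$. Sliding these centres to the junction of $A$ and $B$ moves them by at most $\sqrt2\,r\alpha$ and $\sqrt2\,r\beta$. At the junction they are $\sqrt2\,r$ apart. By Claim~\ref{cl:s}, their original distance is at most $\sqrt2\,r(1+s)<2r$. So $D_g$ and $D_{a'}$ overlap.
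\end{proof}

We have found a 4-cycle $g,a,b,a'$ in $\hat H$. By (A2), its four circles pass through one contact point. The arcs of $g$ and $b$ on $C_a$ are therefore consecutive, and $A$ is all the rest of $C_a$. Likewise, $B$ and the arcs of $a$ and $a'$ make up $C_b$. Adding the two angle sums, and using $\theta_{ab}+\theta_{ba}=\pi/2$, we get
\[
\frac s2=\frac{3\pi}2-\theta_{ag}-\theta_{ba'}.
\]
At most one of $D_g,D_{a'}$ is the exterior of a circle. So~\eqref{eq:thetamax} gives $s\ge1/K$, contradicting~\eqref{eq:s1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
If the good edges did not connect $\hat H$, some minimal cut would consist of bad edges. Its dual is a cycle of $M$, which Proposition~\ref{prop:cycle} excludes.
\end{proof}

The algorithm uses the rectangular version of the theorem. Let $H$ be the \emph{reduced angle graph}, obtained from $\hat H$ by deleting the four lines.

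\begin{corollary}\label{cor:tree}
In a rectangular representation, $H$ has a spanning tree along which adjacent radii differ by a factor of at most $2n$.
\end{corollary}

\begin{proof}
Let $S\subseteq V(H)$ be a component of the good edges. The cut of $S$ in $\hat H$ is nonempty, consists of bad edges, and contains no edge between two lines. It is thus a disjoint union of cycles of $M$ that avoid $\infty$. By Proposition~\ref{prop:cycle}, it is the boundary of the rectangle, which is the cut of $V(H)$. Since $\hat H$ is connected, $S=V(H)$.
\end{proof}

In both the regular and the rectangular representation, it follows that any two finite radii differ by a factor of at most $(2n)^n$. Floating-point exponents therefore need only $O(\log n)$ bits.

\begin{rem}\label{rem:sharp}
The bound $2n$ cannot hold for all Euclidean representations of any graph. Move $\infty$ inside $D_{f_\infty}$ towards the circle of an outer vertex $u$. Then $r_u/r_{f_\infty}\to\infty$, while every neighbour of $u$ has radius at most $r_{f_\infty}$.

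For regular representations, a linear bound is the best possible. Join two adjacent vertices $u,v$ to every vertex of a path $w_1\cdots w_j$, so that $n=3j+2$. Take $e_\infty=uv$ and $f_\infty=uvw_1$. In the rectangular representation, the $w_i$ form a row of circles of diameter $1$, and $\ell=j-1$. Put $d=\ell+\sqrt3/2$. By~\eqref{eq:mobius}, the three edges of $\hat H$ at the face $uvw_j$ have ratios $2d$, $2d$ and $d-1/(4d)$ in the regular representation. All three exceed $(n-5)/3$.
\end{rem}

\section{Computing the Primal-Dual Circle Packing}

We first compute the rectangular representation with $e_\infty$ at infinity, and apply $\mu$ afterwards. Fix $w_0\in V(H)$, and let $x^*_w=\log(r_w/r_{w_0})$ for $w\in V(H)$. Vector norms are Euclidean unless marked otherwise. We rely on the following results.

\begin{theorem}[{\cite[Theorem 1]{DGG}}]\label{thm:mcf}
In a directed planar graph with $m$ edges, whose demands, capacities and costs are integers of absolute value at most $U$, a minimum-cost flow can be computed in expected time $\Ot(m\log U)$.
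\end{theorem}

We take the flow to be integral, which flow rounding ensures in nearly linear time~\cite{KP}.

\begin{theorem}[\cite{ST}]\label{thm:lap}
Given a positive definite, diagonally dominant symmetric matrix $L$ with $m$ nonzero entries and a vector $b$, one can compute $z$ with $\norm{z-L^{-1}b}_L\le\xi\norm{L^{-1}b}_L$ in expected time $m\log^{O(1)}m\cdot\log(1/\xi)$.
\end{theorem}

We also use the fact that arithmetic and the elementary functions can be evaluated to $j$ bits in $j\log^{O(1)}j$ bit operations~\cite{Brent}.

\subsection{Convex Formulation}

Let $h(t)=\frac2\pi\arctan e^t$, so that $h(t)+h(-t)=1$. Let $d_w\in\{1,2\}$ be $2$ minus the number of lines among the neighbours of $w$. Equation~\eqref{eq:angles} becomes
\begin{equation}\label{eq:system}
\sum_{u:\,uw\in E(H)}h(x^*_u-x^*_w)=d_w\qquad(w\in V(H)).
\end{equation}
For an edge $e=vf$ of $H$, with $v\in V$ and $f\in F$, put $y^*_e=h(x^*_f-x^*_v)$. Then $y^*$ belongs to
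\[
\mathcal Y=\Big\{y\in[0,1]^{E(H)}:\ \sum_{e\ni v}y_e=d_v\ \ (v\in V\cap V(H)),\quad\sum_{e\ni f}y_e=\deg_Hf-d_f\ \ (f\in F\cap V(H))\Big\}.
\]
This is the set of flows from vertices to faces in the planar graph $H$, with unit capacities and integer demands. Following~\cite{Bragger,Rivin,BoS}, define
\[
\psi(t)=\int_0^t\log\tan\frac{\pi\tau}2\,d\tau,\qquad\Psi(y)=\sum_e\psi(y_e),\qquad\gap(y)=\Psi(y)-\Psi(y^*).
\]
The function $\psi$ is bounded on $[0,1]$, its derivative is the inverse of $h$, and $\psi''(t)=\pi/\sin\pi t$. With $\sigma(t)=\min\{t,1-t\}$, we have
\begin{equation}\label{eq:psi2}
\frac1{\sigma(t)}\le\psi''(t)\le\frac{\pi}{2\sigma(t)}.
\end{equation}
Let $\Delta(t',t)=\psi(t')-\psi(t)-\psi'(t)(t'-t)$.

\begin{lemma}\label{lem:gap}
For every $y\in\mathcal Y$, we have $\gap(y)=\sum_e\Delta(y_e,y_e^*)\ge\norm{y-y^*}^2$.
\end{lemma}

\begin{proof}
We have $\psi'(y^*_{vf})=x^*_f-x^*_v$, and $y-y^*$ sums to zero at every vertex of $H$. Hence $\sum_e\psi'(y^*_e)(y_e-y^*_e)=0$, which gives the equality. The inequality follows from $\psi''\ge2$.
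\end{proof}

\subsection{A Coarse Solution by Minimum-Cost Flow}

Let $N$ be a power of two. For $t_0\in[0,1]$, we partition $[0,1]$ as follows. Starting from the whole interval, halve any interval $I$ with
\[
|I|>1/N\qquad\text{and}\qquad\dist(I,\{0,t_0,1\})<2|I|.
\]
Only $O(1)$ intervals of each length are halved, so the partition has $O(\log N)$ parts. Let $\psi_{t_0}\ge\psi$ be the piecewise linear function that interpolates $\psi$ at their endpoints.

\begin{lemma}\label{lem:interp}
For all $t\in(0,1)$, we have $\psi_{t_0}(t)-\psi(t)\le\frac12\Delta(t_0,t)+O(\log N/N)$.
\end{lemma}

\begin{proof}
Let $I$ be a part containing $t$. If $|I|=1/N$, the left side is at most $\int_I|\psi'|=O(\log N/N)$. Otherwise, put $d=\dist(t,\{0,t_0,1\})$, so that $2|I|\le d\le\sigma(t)$. On $I$ we have $\sigma\ge\sigma(t)/2$, so~\eqref{eq:psi2} gives
\[
\psi_{t_0}(t)-\psi(t)\le\frac{|I|^2}8\cdot\frac\pi{\sigma(t)}\le\frac{d^2}{8\sigma(t)}.
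\]
Within distance $d$ of $t$ we have $\sigma\le2\sigma(t)$, and so $\psi''\ge1/(2\sigma(t))$. Since $|t_0-t|\ge d$, it follows that $\Delta(t_0,t)\ge d^2/(4\sigma(t))$.
\end{proof}

\begin{lemma}\label{lem:coarse}
A vector $x$ with $x_{w_0}=0$ and $\norm{x-x^*}\le n^{-14}$ can be computed in expected time $\Ot(n)$.
\end{lemma}

\begin{proof}
Let $N=n^{\Theta(1)}$ be a sufficiently large power of two. Given $y$, build a network as follows. Multiply the demands of $\mathcal Y$ by $N$. Replace each edge $e$ by parallel arcs, one for each part $I$ of the partition for $t_0=y_e$. The arc for $I$ has capacity $N|I|$. Its cost is an integer within $1$ of $N$ times the slope of $\psi_{y_e}$ on $I$. Subdivide the arcs to make the graph simple.

The network is planar, has $O(n\log n)$ arcs, and has data bounded by $n^{O(1)}$. Each cost takes $\log^{O(1)}n$ bit operations to compute by power series, because $\psi'(t)-\log t+\log(1-t)$ is analytic for $|t-1/2|<3/2$. Compute a minimum-cost flow by Theorem~\ref{thm:mcf}. Let $y'\in\mathcal Y$ be its total on each edge, divided by $N$.

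By convexity, the cost of this flow, divided by $N^2$, is at least $\sum_e\psi_{y_e}(y'_e)-O(n/N)$. Routing $Ny^*$ by filling the arcs of each edge in order has scaled cost at most $\sum_e\psi_{y_e}(y^*_e)+O(n/N)$. Hence
\[
\Psi(y')\le\sum_e\psi_{y_e}(y^*_e)+O(n/N).
\]
If $y\in\mathcal Y$, Lemmas~\ref{lem:gap} and~\ref{lem:interp} turn this into
\[
\gap(y')\le\tfrac12\gap(y)+O(n\log N/N).
\]
One round from $y=0$ gives a point of $\mathcal Y$, whose gap is $O(n)$ because $\psi$ is bounded. After $O(\log n)$ further rounds, Lemma~\ref{lem:gap} gives $\norm{y-y^*}\le n^{-20}$.

On a good edge, $\sigma(y^*_e)\ge\frac2\pi\arctan\frac1{2n}\ge\frac1{4n}$. By Corollary~\ref{cor:tree}, the edges with $\sigma(y_e)\ge1/(8n)$ therefore contain a spanning tree of $H$. Choose one, and define $x$ by $x_{w_0}=0$ and $x_f-x_v=\psi'(y_{vf})$ on its edges. For these edges, $\sigma\ge1/(16n)$ between $y_e$ and $y^*_e$, so $\psi''\le26n$ there. Each coordinate of $x$ has error at most $26n^{-18}$. This leaves room for rounding to $O(\log n)$ bits.
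\end{proof}

\subsection{Strong Convexity at the Minimum}

From now on $x_{w_0}=0$, and vectors are indexed by $V(H)\setminus\{w_0\}$. Define
\[
\mathcal F_w(x)=d_w-\sum_{u:\,uw\in E(H)}h(x_u-x_w).
\]
Then $\mathcal F(x^*)=0$ by~\eqref{eq:system}. The Jacobian $L(x)$ of $\mathcal F$ is the Laplacian of $H$ with edge weights
\[
h'(x_u-x_w)=\frac1{\pi\cosh(x_u-x_w)},
\]
with the row and column of $w_0$ removed. We call such a matrix, for any nonnegative weights, a \emph{grounded Laplacian}. The next lemma is deduced from the good tree in the same way as in~\cite{DLQ}.

\begin{lemma}\label{lem:cond}
If $\norm{x-x^*}\le1/2$, then $n^{-5}I\preceq L(x)\preceq nI$. Moreover, $\norm{L(x)-L(x')}\le n\norm{x-x'}$ for all $x,x'$.
\end{lemma}

\begin{proof}
On the tree of Corollary~\ref{cor:tree}, we have $|x_u-x_w|\le1+\log2n$, so the weights are at least $1/(18n)$. For any $z$ with $z_{w_0}=0$, Cauchy--Schwarz along the tree path from $w_0$ bounds each $z_w^2$ by $n\sum(z_u-z_{u'})^2$, the sum being over tree edges $uu'$. Hence $L(x)\succeq I/(18n^3)\succeq n^{-5}I$. The other two bounds follow from row sums, using $|h''|\le h'\le1/\pi$ and (A3).
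\end{proof}

\subsection{Refinement to High Precision}

Running Theorem~\ref{thm:lap} directly to $j$ bits would take about $nj$ operations on $j$-bit numbers. The following recursion saves a factor of $j$.

\begin{lemma}\label{lem:solve}
Let $L$ be a grounded Laplacian of $H$ with eigenvalues in $[n^{-6},n^2]$, let $\norm b\le1$, and let $j$ be a power of two. Using $\Ot(nj)$ bit operations in expectation, we can find $z$ with $\norm{Lz-b}\le2^{-j-1}$. The entries of $z$ have $O(j+\log n)$ bits, and only that many leading bits of the weights and of $b$ are read.
\end{lemma}

\begin{proof}
For $j=1$, round the weights and $b$ to $O(\log n)$ bits, apply Theorem~\ref{thm:lap} with $\xi=n^{-O(1)}$, and round the answer. The residual can be checked and the call repeated if necessary.

For $j\ge2$, put $\gamma=2^{-j/2-1}$. A recursive call with $j/2$ gives $z_1$ with $\norm{b-Lz_1}\le\gamma$. Compute $b'$ with
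\[
\norm{b'}\le1,\qquad\norm{b'-\gamma^{-1}(b-Lz_1)}\le\gamma.
\]
Since $\norm{z_1}\le2n^6$, this takes $O(n)$ operations on numbers of $O(j+\log n)$ bits. A second recursive call gives $z_2$ with $\norm{b'-Lz_2}\le\gamma$. Return $z=z_1+\gamma z_2$. Its residual is at most $2\gamma^2=2^{-j-1}$.

The number of fractional bits grows by $j/2+1$ at this level, so it is $O(j+\log n)$. The cost $t(j)$ satisfies $t(1)=\Ot(n)$ and $t(j)\le2t(j/2)+\Ot(nj)$. Hence $t(j)=\Ot(nj)$.
\end{proof}

\begin{theorem}\label{thm:radii}
For $0<\delta<1/2$, a vector $x$ with $\norm{x-x^*}\le\delta$ can be computed in $\Ot(n\log(1/\delta))$ expected bit operations.
\end{theorem}

\begin{proof}
Start from Lemma~\ref{lem:coarse}. Suppose that $\norm{x-x^*}\le\eta\le n^{-14}$. We have $\mathcal F(x)=\bar L\,(x-x^*)$, where $\bar L$ is the average of $L$ over the segment from $x^*$ to $x$. By Lemma~\ref{lem:cond}, the Newton step satisfies
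\[
\norm{x-L(x)^{-1}\mathcal F(x)-x^*}=\norm{L(x)^{-1}(L(x)-\bar L)(x-x^*)}\le n^6\eta^2.
\]
Also $\norm{\mathcal F(x)}\le n\eta\le1/2$. Evaluate $\mathcal F(x)$ and the weights of $L(x)$ to absolute error $\eta^2n^{-C}$, for a large constant $C$, keeping the weights nonnegative. The resulting matrix satisfies the hypothesis of Lemma~\ref{lem:solve}. Applying that lemma with $j=O(\log(1/\eta))$ gives $z$ with $\norm{L(x)z-\mathcal F(x)}\le\eta^2n^{-5}$. So $z$ is within $\eta^2$ of $L(x)^{-1}\mathcal F(x)$, and
\[
\norm{x-z-x^*}\le2n^6\eta^2\le\eta^{3/2}.
\]
This step costs $\Ot(n\log(1/\eta))$ bit operations. Repeat it until $\eta\le\delta$. The values of $\log(1/\eta)$ grow geometrically, so the last step dominates the cost.
\end{proof}

\subsection{Computing the Locations of the Vertices}

For a finite contact point $p$ on $C_w$, let $\nu_w(p)$ be the inner unit normal of $D_w$ at $p$. The \emph{edge vectors} are the differences $q-p$ over the edges $pq$ of $M$ with finite ends. The \emph{radial vectors} are the differences $c_w-p=r_w\nu_w(p)$, for bounded discs $D_w$ and contact points $p\in C_w$.

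\begin{lemma}\label{lem:layout}
In the rectangular or the regular representation, suppose that the finite radii are known to relative error $\delta$, where $n\delta$ is sufficiently small. Then all edge vectors and radial vectors can be computed in floating point, to relative error $O(n\delta)$, in $\Ot(n\log(1/\delta))$ bit operations.
\end{lemma}

\begin{proof}
The four normals at a contact point differ by right angles, in the order given by the embedding. They are known at one point: the corner $0$ in the rectangular case, and the point $1$ in the regular case. Let $pq$ be an edge of $M$ with finite ends, dual to $uw$. Using the approximate radii, name its circles so that $D_u$ is bounded and $\rho_u\le2\rho_w$. Then
\[
\nu_u(q)=e^{\pm2i\theta_{uw}}\nu_u(p),\qquad q-p=r_u\big(\nu_u(p)-\nu_u(q)\big),
\]
with the sign given by the embedding. Formula~\eqref{eq:angles} gives $\theta_{uw}$ to absolute error $O(\delta)$, whatever the ratio of the radii. The graph $M-\infty$ is connected, since $M$ is 2-connected. A traversal of it therefore gives all normals to error $O(n\delta)$, and with them the radial vectors.

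For the edge vectors, it remains to see that $|q-p|=2r_u\sin\theta_{uw}\ge r_u/2$. If $D_w$ is the exterior of the unit circle, this follows from $r_u\le\sqrt3$. Otherwise it follows from $\arctan(1/2)\le\theta_{uw}\le\pi/2$.
\end{proof}

The next lemma shows that these vectors can be added without much cancellation.

\begin{lemma}\label{lem:delaunay}
In a Euclidean representation, any two contact points $p,q$ are joined by a path of $M$ whose edges, drawn as chords, all have length at most $|p-q|$.
\end{lemma}

\begin{proof}
For $w\ne f_\infty$, the contact points on $C_w$ span a convex polygon whose sides are edges of $M$. No contact point is interior to $D_w$, so this polygon is a cell of the Delaunay subdivision of the contact points. Each of its sides is either shared with another such polygon, or joins consecutive contact points on $C_{f_\infty}$. In the latter case it is an edge of the convex hull, because all contact points lie in the region enclosed by $C_{f_\infty}$. So there are no other cells, and $M$ is the Delaunay subdivision.

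It follows that $M$ contains a Euclidean minimum spanning tree of the contact points~\cite{SH}. No edge on the path from $p$ to $q$ in that tree is longer than $|p-q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\eps n^{-C}$ for a large constant $C$, and apply Theorem~\ref{thm:radii}. Exponentiating gives the rectangular radii, up to a common factor, to relative error $O(\delta)$. The factor is fixed by the left side of the rectangle. That side has length $1$, which is the sum of the diameters of the bounded neighbours of $f_\infty$. The bottom side gives $\ell$ in the same way.

All radii and edge vectors in the rectangle have length $O(n)$. By Lemma~\ref{lem:layout}, summing along a spanning tree of $M-\infty$ gives every centre to absolute error $O(n^3\delta)$. The denominator in~\eqref{eq:mobius} is at least $1/9$, and its terms are $O(n^2)$. So we obtain every radius of the regular representation to relative error $n^{O(1)}\delta$. This proves part 1.

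Apply Lemma~\ref{lem:layout} again, now to the regular representation. Compute a minimum spanning tree of $M$ for the approximate chord lengths, which are within a factor $2$ of the true ones. Attach each marked centre $c_w$ as a leaf to a contact point on $C_w$. Call the resulting tree $\mathcal T$.

We claim that the path in $\mathcal T$ between distinct marked points $a$ and $b$ has length $O(n|a-b|)$. Let $p$ and $q$ be the contact points at which they are attached, with $p=a$ or $q=b$ if these are contact points already. No marked point other than $c_w$ is interior to a bounded disc $D_w$. For contact points this is (A1), and for centres it holds because two discs are either orthogonal or have disjoint interiors. Hence $|a-p|$ and $|b-q|$ are at most $|a-b|$, and $|p-q|\le3|a-b|$. A path in a minimum spanning tree minimizes the longest edge. By Lemma~\ref{lem:delaunay}, every edge of $\mathcal T$ between $p$ and $q$ thus has true length at most $4|p-q|$. This proves the claim.

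Root $\mathcal T$. For each node and each $i\le\log_2n+1$, store its ancestor $2^i$ levels up, if there is one, together with the floating-point sum of the vectors in between. Use mantissas of $O(\log(1/\delta))$ bits. To answer a query, find the lowest common ancestor of $a$ and $b$, and add the $O(\log n)$ stored sums that make up the path. The total error is at most $n^{O(1)}\delta$ times the length of the path. For large $C$, this is at most $\eps|a-b|/3$, which proves part 3.

Finally, $1$ is a contact point, and every marked point is within distance $3$ of it. Querying each marked point against $1$ proves part 2.
\end{proof}

\subsection{A Remark About Numerical Precision}\label{sec:precision}

The algorithm makes $O(\log n)$ calls to Theorem~\ref{thm:mcf} and $O(\log(n/\eps))$ calls to Theorem~\ref{thm:lap}. Each call has $\Ot(n)$ input numbers of $O(\log n)$ bits, and the Laplacian solves are polynomially conditioned and need only inverse polynomial accuracy. We charge each call its published running time, with the usual convention that a step of these routines on such input costs $\log^{O(1)}n$ bit operations. Neither routine receives a number whose length depends on $\eps$ or $R$. All remaining work is deterministic and was counted in bit operations above. The hidden polylogarithmic factor includes that of~\cite{DGG}, and we make no claim about practical performance.

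\section{Computing the Primal Circle Packing}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
We may assume that $G$ has at least four vertices. Embed $G$ and add edges to obtain a simple triangulation. Subdivide each added edge once. Every face is now bounded by a cycle. Place a new vertex in each face, and join it to the whole boundary. The result is a simple triangulation with $O(n)$ vertices, hence 3-connected, and it contains $G$ as an induced subgraph. The construction takes $\Ot(n)$ time.

Choose $e_\infty$ incident to a vertex of $G$, so that this vertex gets the radius $\sqrt3$, and apply Theorem~\ref{thm:main}. The discs of the original vertices form a circle packing of $G$. The running time does not depend on the radii, so the discarded circles need no further analysis.
\end{proof}

\end{document}
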